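\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\av}[1]{\left\langle#1\right\rangle}

\title{A Short Derivation of the Winding Number Statistics\\
of a Parametric Chiral Unitary Random Matrix Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gapped phases of a one-dimensional chiral system are labelled by a
winding number. Braun, Hahn, Waltner, Gat and Guhr determined its
distribution, and the correlation functions of its density, for the random
matrix field $K_1\cos p+K_2\sin p$. We give a short, self-contained proof of
their results for all matrix dimensions and all orders of correlation. Once
both matrices are made triangular, the correlation functions follow from the
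average of a single determinant. We choose its columns such that a whole
block averages to zero because of one uniformly distributed phase. The answer
can then be read off, and no integral beyond Gaussian moments is evaluated.
\end{abstract}

\section{Introduction}
\label{sec1}

Among the ten symmetry classes of disordered fermions \cite{AZ}, the chiral
unitary class AIII is the simplest one with a topological index in one
dimension. This index is the winding number of the determinant of the
off-diagonal block of the Bloch Hamiltonian, and it governs the zero modes at
the ends of a chain \cite{PSB}. For a disordered unit cell it is a random
integer, and one may ask for its statistics.

Braun, Hahn, Waltner, Gat and Guhr \cite{BHWGG} answered this question for a
field built from two Gaussian matrices. They found the distribution and the
variance of the winding number, a formula for the $k$-point function of its
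density, and a compact expression for $k=2$. They start from Krishnapur's
eigenvalue density of the spherical ensemble \cite{Kri}. The $k$-point
function is then assembled from determinants of incomplete Beta functions by
lattice path counting, partial fractions and a limit in auxiliary variables.

The shortest earlier route that we know is due to Hahn, Kieburg, Gat and Guhr
\cite{HKGG1,HKGG2}. They write the $k$-point function as a derivative of an
averaged ratio of determinants, pass to the spherical ensemble, and apply a
structure theorem for such ratios \cite{KG} (see also \cite{BOS}). The proof
of that theorem in \cite{KG} integrates the Cauchy--Vandermonde determinant
of \cite{BF}. This produces a block of Cauchy transforms, which is removed by
a Schur complement. The resulting kernel is identified with the average of a
single ratio, and that average is computed separately. Other ensembles have
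since been treated as well \cite{YK,THGGK}.

Our goal is a simpler proof. The results themselves are known. We keep from
\cite{BF,KG} the idea of appending the external points as extra rows of a
determinant and averaging row by row. Our contribution is the choice of the
extra columns, Eq.~\eqref{A} below, made in homogeneous Gaussian coordinates.
With this choice the block of Cauchy transforms is zero. There is then no
Schur complement to take, no kernel to identify and no separate average to
compute, and the only determinant evaluation we need is Vandermonde's. The
same coordinates make it unnecessary to form the spherical ensemble.

Two further ingredients are standard, and we include their proofs. One is the
Jacobian of the generalized Schur decomposition, which was used for products
of Gaussian matrices and their inverses in \cite{ARRS}. The other is
Kostlan's argument \cite{Kos,HKPV}, which turns an eigenvalue count into a
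sum of independent Bernoulli variables. It was applied to the spherical
ensemble in \cite{AliZ}, and the analogous sum for the symplectic winding
number appears in \cite{THGGK}.

Sec.~\ref{sec2} defines the model. Sec.~\ref{sec3} explains the idea and
states the results, which are derived in Sec.~\ref{sec4}. Sec.~\ref{sec5}
contains our conclusions.

\section{Posing the Problem}
\label{sec2}

Let $K_1$ and $K_2$ be $N\times N$ matrices whose entries are independent
standard complex Gaussians, each with density $\pi^{-1}e^{-\abs{x}^2}$.
Angular brackets denote the average over both matrices. The model of
\cite{BHWGG} is the family of chiral Hamiltonians
\begin{equation}
H(p)=\begin{bmatrix}0&K(p)\\K^\dagger(p)&0\end{bmatrix},
\qquad K(p)=K_1\cos p+K_2\sin p ,
\end{equation}
with real $p$. The winding number density and the winding number are
\begin{equation}
w(p)=\frac{1}{\det K(p)}\frac{d}{dp}\det K(p),
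\qquad W=\frac{1}{2\pi i}\int_0^{2\pi}dp\,w(p).
\end{equation}
We want the probabilities $P(W)$ and the correlation functions
\begin{equation}
C_k(p_1,\ldots,p_k)=\av{w(p_1)\cdots w(p_k)}
\end{equation}
for all $N\ge1$ and $k\ge1$. Throughout, the points $p_1,\ldots,p_k$ are
distinct modulo $\pi$. This ensures absolute convergence, which fails for
$\av{w(p)^2}$.

\section{Concepts and Results}
\label{sec3}

The correlation functions are given in Sec.~\ref{sec31}, their unfolding in
Sec.~\ref{sec32}, and the distribution of $W$ in Sec.~\ref{sec33}.

\subsection{Expressions and Results for the $k$-Point Correlation Function}
\label{sec31}

Each entry of $K(p)$ lies in the two-dimensional complex vector space $\cE$
of functions
\begin{equation}
\xi(p)=a\cos p+b\sin p .
\end{equation}
We write $\E$ for the average over independent elements of $\cE$ whose
coefficients $a,b$ are independent standard complex Gaussians. A \emph{frame}
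is a pair of coordinates $(x,y)$ obtained from $(a,b)$ by a unitary map.
Under $\E$, the coordinates of any frame are again independent standard
complex Gaussians. An example is $(\xi(p),\xi'(p))$ for fixed $p$. A
\emph{form} is a homogeneous polynomial in $(a,b)$. The Wronskian
$[\xi,\eta]=\xi\eta'-\xi'\eta$ of two elements of $\cE$ does not depend on
$p$, and we put
\begin{equation}
\Delta(\xi_1,\ldots,\xi_n)=\prod_{l<m}[\xi_l,\xi_m].
\end{equation}

There are unitary matrices $U,V$ such that $U^\dagger K(p)V$ is upper
triangular for all $p$. Its diagonal entries $\xi_1,\ldots,\xi_N$ belong to
$\cE$, and
\begin{equation}\label{factor}
\det K(p)=\det(UV^\dagger)\,\xi_1(p)\cdots\xi_N(p).
\end{equation}
We show in Sec.~\ref{sec41} that the law of the $\xi_n$ is the Gaussian one
weighted by $\abs{\Delta}^2$.

The key to the correlation functions is the rational function
\begin{equation}\label{A}
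A_p(\xi)=\frac{\xi'(p)^N}{\xi(p)} .
\end{equation}
It is homogeneous of degree $N-1$, and it has the pole that a factor
$1/\det K(p)$ introduces. At the same time,
\begin{equation}\label{orth}
\E\left[\varphi^*A_p\right]=0\qquad\text{for every form $\varphi$ of degree $N-1$,}
\end{equation}
where the star denotes complex conjugation. Indeed, in the frame
$(x,y)=(\xi(p),\xi'(p))$, every term of $\varphi^*A_p$ is a function of $y$
times $(x^*)^j/x$ with $j\ge0$. Such a term is integrable, and its average
over the phase of $x$ is zero.

In Sec.~\ref{sec42} we use Eq.~\eqref{orth} to compute
\begin{equation}\label{Zdef}
Z(t)=\av{\prod_{i=1}^k\frac{\det K(r_i)}{\det K(p_i)}},\qquad r_i=p_i+t_i .
\end{equation}
With $\kappa(p)=\cos^Np/\sin p$, the result for small real $t_i$ is
\begin{equation}\label{Zres}
Z(t)=\det\bigl[\sin t_i\;\kappa(r_i-p_j)\bigr]_{i,j=1,\ldots,k}\;
\prod_{i<j}\left(1-\frac{\sin t_i\,\sin t_j}{\sin(p_i-p_j)\sin(r_i-r_j)}\right),
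\end{equation}
where the diagonal entries of the determinant are $\cos^Nt_i$. This is a form
of the ratio formula of \cite{HKGG1}.

Let $\kappa_{ij}=\kappa(p_i-p_j)$ for $i\ne j$ and $\kappa_{ii}=0$. The
coefficient of $t_1\cdots t_k$ in Eq.~\eqref{Zres} gives the main result,
\begin{equation}\label{Ck}
C_k(p_1,\ldots,p_k)=\sum_{M}\Biggl(\prod_{\{i,j\}\in M}\frac{-1}{\sin^2(p_i-p_j)}\Biggr)
\det\left[\kappa_{ij}\right]_{i,j\ \text{unpaired}} .
\end{equation}
The sum runs over all sets $M$ of disjoint pairs in $\{1,\ldots,k\}$,
including the empty set. The determinant is taken over the indices that lie
in no pair of $M$, and it equals one if there are none.

Eq.~\eqref{Ck} evaluates the $k$-point function of \cite{BHWGG} in the
explicit form found in \cite{HKGG2}. It needs no restriction $k\le N$, and it
depends only on the differences $p_i-p_j$. Since $\kappa_{ij}$ is
antisymmetric, $C_k$ vanishes for every odd $k$. In particular,
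\begin{equation}\label{C12}
C_1(p_1)=0,\qquad
C_2(p_1,p_2)=\kappa_{12}^2-\frac{1}{\sin^2(p_1-p_2)}
=-\frac{1-\cos^{2N}(p_1-p_2)}{1-\cos^2(p_1-p_2)} .
\end{equation}

\subsection{Unfolding of the Two-Point Function}
\label{sec32}

Put $p_i=\psi_i/N^\alpha$ with $\alpha>0$ and $\delta=\psi_1-\psi_2\ne0$. As
$N\to\infty$, we have $N^{2\alpha}\sin^2(\delta/N^\alpha)\to\delta^2$ and
$\ln\cos^{2N}(\delta/N^\alpha)\sim-N^{1-2\alpha}\delta^2$. Hence
Eq.~\eqref{C12} gives the three regimes of \cite{BHWGG},
\begin{equation}
\lim_{N\to\infty}\frac{1}{N^{2\alpha}}\,
C_2\left(\frac{\psi_1}{N^\alpha},\frac{\psi_2}{N^\alpha}\right)=
\begin{cases}
-1/\delta^2,&\alpha<1/2,\\
-(1-e^{-\delta^2})/\delta^2,&\alpha=1/2,\\
0,&\alpha>1/2.
\end{cases}
\end{equation}

\subsection{Winding Number Distribution}
\label{sec33}

Each factor in Eq.~\eqref{factor} traces an ellipse around the origin, in one
sense or the other. If $m$ of them run counterclockwise, then $W=2m-N$. In
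Sec.~\ref{sec44} we show that
\begin{equation}\label{gen}
\av{s^m}=\prod_{n=1}^N(u_ns+v_n),\qquad
u_n=1-v_n=2^{-N}\sum_{j=n}^N\binom{N}{j}.
\end{equation}
Thus $W$ is distributed as a sum of $N$ independent signs, the $n$-th of
which is positive with probability $u_n$. The coefficient of $s^m$ is the
distribution found in \cite{BHWGG},
\begin{equation}\label{PW}
P(2m-N)=\binom{N}{m}\frac{1}{N!}\sum_{\omega\in\mathbb{S}_N}\;
\prod_{n=1}^m u_{\omega(n)}\prod_{n=m+1}^N v_{\omega(n)},\qquad m=0,\ldots,N,
\end{equation}
since each $m$-element subset equals $\omega(\{1,\ldots,m\})$ for
$m!\,(N-m)!$ permutations $\omega$. The first two moments are
\begin{equation}\label{mom}
\av{W}=0,\qquad
\sigma^2=\av{W^2}=\frac{(2N-1)!!}{(2N-2)!!}\sim2\sqrt{\frac{N}{\pi}} .
\end{equation}
Moreover, as $N\to\infty$,
\begin{equation}\label{llt}
\sigma P(W)=\sqrt{\frac{2}{\pi}}\exp\left(-\frac{W^2}{2\sigma^2}\right)+o(1),
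\end{equation}
uniformly over the integers $W$ with the parity of $N$. This is the Gaussian
profile $\exp(-\frac14\sqrt{\pi/N}\,W^2)$ observed numerically in
\cite{BHWGG}. Convergence in distribution was shown in \cite{AliZ,HKGG2}.

\section{Derivations}
\label{sec4}

Sec.~\ref{sec41} reduces ensemble averages to averages over independent
Gaussians. Secs.~\ref{sec42} and~\ref{sec43} prove Eqs.~\eqref{Zres}
and~\eqref{Ck}, and Sec.~\ref{sec44} proves the statements on $W$.
Sec.~\ref{sec45} recovers an auxiliary formula of \cite{BHWGG} that our proof
does not need.

\subsection{Reduction to Independent Gaussians}
\label{sec41}

Almost surely, $K_1$ is invertible and $K_1^{-1}K_2$ has distinct
eigenvalues. Choose a unitary $V$ that makes $V^\dagger K_1^{-1}K_2V$ upper
triangular, and then a unitary $U$ that makes $T_1=U^\dagger K_1V$ upper
triangular. Then $T_2=U^\dagger K_2V$ is upper triangular too. The diagonal
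entries $a_n$ of $T_1$ and $b_n$ of $T_2$ are the coefficients of $\xi_n$.
The order of the eigenvalues $z_n=b_n/a_n$ fixes $U$ and $V$ up to the phases
of their columns. With these phases divided out, the map
$(U,V,T_1,T_2)\mapsto(K_1,K_2)$ is therefore $N!$-to-one almost everywhere.

To find its Jacobian, let $X=U^\dagger dU$ and $Y=V^\dagger dV$. These
matrices are anti-Hermitian, and removing the phases lets us set their
diagonals to zero. Their entries below the diagonal are free complex
coordinates. For $c=1,2$,
\begin{equation}
U^\dagger dK_c\,V=dT_c+XT_c-T_cY .
\end{equation}
The entries of $dT_c$ occur only on and above the diagonal, with coefficient
one. So only the entries $(m,n)$ with $m>n$ contribute to the Jacobian. They
are
\begin{equation}
X_{mn}(T_c)_{nn}-(T_c)_{mm}Y_{mn}
+\sum_{l<n}X_{ml}(T_c)_{ln}-\sum_{l>m}(T_c)_{ml}Y_{ln}.
\end{equation}
The two sums involve only entries of $X$ and $Y$ further from the diagonal.
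Ordered by $m-n$, this complex linear map is block triangular. Its
$2\times2$ blocks have determinants $a_mb_n-a_nb_m=[\xi_m,\xi_n]$, so the
real Jacobian is $\abs{\Delta(\xi_1,\ldots,\xi_N)}^2$. The Gaussian weight is
unitarily invariant, and the integrals over $U$, $V$ and the off-diagonal
entries of $T_c$ give a constant. Hence, with the $\xi_n$ labelled in
uniformly random order,
\begin{equation}\label{law}
\av{F}=\text{const}\cdot\E\bigl[\abs{\Delta}^2F\bigr]
\end{equation}
for every integrable $F(\xi_1,\ldots,\xi_N)$ that is unchanged by rescaling
any $\xi_n$. This is Krishnapur's theorem \cite{Kri} in homogeneous
coordinates: integrating over the $a_n$ at fixed $z_n$ gives the density
proportional to $\prod_{l<m}\abs{z_l-z_m}^2\prod_n(1+\abs{z_n}^2)^{-N-1}$,
from which the earlier proofs start.

We use Vandermonde's identity in the following way. If $P_1,\ldots,P_n$ are
forms of degree $n-1$, then
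\begin{equation}\label{vdm}
\det\bigl[P_l(\xi_m)\bigr]_{m,l=1,\ldots,n}=c\,\Delta(\xi_1,\ldots,\xi_n),
\end{equation}
where $c$ depends only on the forms. For the monomials $a^{n-l}b^{l-1}$ this
is the usual identity with $c=1$, and the general case follows by expanding
the $P_l$ in monomials.

In any frame, the monomials
\begin{equation}
\varphi_n=\frac{x^{n-1}y^{N-n}}{\sqrt{(n-1)!\,(N-n)!}},\qquad n=1,\ldots,N,
\end{equation}
satisfy $\E[\varphi_n^*\varphi_l]=\delta_{nl}$. By Eq.~\eqref{vdm}, the
weight in Eq.~\eqref{law} is proportional to
$\det[\varphi_l^*(\xi_n)]\det[\varphi_l(\xi_n)]$. Expand the first
determinant, as in Andr\'eief's identity. If $F$ is symmetric, all $N!$ terms
have the same average, so that
\begin{equation}\label{rule}
\av{F}=\E\Bigl[F\,\det\bigl[\varphi_n^*(\xi_n)\varphi_l(\xi_n)\bigr]_{n,l=1,\ldots,N}\Bigr].
\end{equation}
The normalization is correct, because the rows are independent and $F=1$
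gives $\det[\delta_{nl}]=1$. The expansion is legitimate whenever
$\abs{F}\le\text{const}\cdot\prod_ng(\xi_n)$, where $g$ times any polynomial
in $a,b,a^*,b^*$ is integrable under $\E$.

\subsection{Calculation of the Averaged Ratio}
\label{sec42}

By Eq.~\eqref{factor}, the ratio in Eq.~\eqref{Zdef} is
\begin{equation}
F=\prod_{n=1}^N\prod_{i=1}^k\frac{\xi_n(r_i)}{\xi_n(p_i)} .
\end{equation}
We first check integrability. Let $\|\xi\|^2=\abs{a}^2+\abs{b}^2$. Any two of
the numbers $\xi(p_j)$ are linear coordinates on $\cE$, so at most one of
them is smaller in modulus than a fixed positive multiple of $\|\xi\|$. Thus
$F$ and each of its derivatives in $t$ are bounded, uniformly in real $t$, by
a constant times $\prod_ng(\xi_n)$, with
$g(\xi)=\sum_j\|\xi\|/\abs{\xi(p_j)}$. Since $1/\abs{x}$ is locally
integrable in the plane, Eq.~\eqref{rule} applies. Also, $Z(t)$ is smooth and
may be differentiated under the average.

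Let the $t_i$ be small and non-zero. Define $\eta_i\in\cE$ by
$\eta_i(p)=\sin(p-r_i)$. Evaluating the Wronskian at $p=r_i$ gives
$[\xi,\eta_i]=\xi(r_i)$. Consider the $(N+k)\times(N+k)$ determinant
\begin{equation}
D=\det\begin{bmatrix}
\varphi_n^*(\xi_n)\,\varphi_l(\xi_n)&\ \varphi_n^*(\xi_n)\,A_{p_j}(\xi_n)\\[3pt]
\varphi_l(\eta_i)&A_{p_j}(\eta_i)
\end{bmatrix}.
\end{equation}
Its rows are labelled by $n=1,\ldots,N$ and $i=1,\ldots,k$, its columns by
$l=1,\ldots,N$ and $j=1,\ldots,k$. We compute $\E D$ in two ways.

First, the rows are independent, so we may average each entry. The upper left
block becomes the unit matrix, and the upper right block vanishes by
Eq.~\eqref{orth}. Hence
\begin{equation}\label{way1}
\E D=\det\bigl[A_{p_j}(\eta_i)\bigr]=(-1)^k\det\bigl[\kappa(r_i-p_j)\bigr].
\end{equation}

Second, let $Q(\xi)=\prod_j\xi(p_j)$. The $N+k$ functions $Q\varphi_l$ and
$QA_{p_j}$ are forms of degree $N+k-1$, so Eq.~\eqref{vdm} gives
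\begin{equation}
D=c\,\frac{\Delta(\xi_1,\ldots,\xi_N,\eta_1,\ldots,\eta_k)}
{\prod_nQ(\xi_n)\prod_iQ(\eta_i)}\prod_n\varphi_n^*(\xi_n).
\end{equation}
Here and below, $c$ stands for a constant that depends on neither the $\xi_n$
nor the $t_i$, and that may change from line to line. The numerator equals
$\Delta(\xi)\Delta(\eta)\prod_{n,i}\xi_n(r_i)$, and $\Delta(\xi)$ is a
constant multiple of $\det[\varphi_l(\xi_n)]$. Therefore $D$ is
$c\,\Delta(\eta)/\prod_iQ(\eta_i)$ times the quantity averaged in
Eq.~\eqref{rule}, and
\begin{equation}\label{way2}
\E D=c\,Z(t)\,\frac{\prod_{i<j}\sin(r_i-r_j)}{\prod_{i,j}\sin(r_i-p_j)} .
\end{equation}

Equate \eqref{way1} and \eqref{way2}, and multiply by $\prod_i\sin t_i$:
\begin{equation}
\det\bigl[\sin t_i\;\kappa(r_i-p_j)\bigr]
=c\,Z(t)\prod_{i<j}\frac{\sin(r_i-r_j)}{\sin(r_i-p_j)\sin(p_i-r_j)} .
\end{equation}
By continuity, this also holds when some of the $t_i$ vanish. At $t=0$ the
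left side and $Z$ both equal one, so $c=\prod_{i<j}\sin(p_i-p_j)$. The
trigonometric identity
\begin{equation}
\sin(r_i-p_j)\sin(p_i-r_j)=\sin(p_i-p_j)\sin(r_i-r_j)-\sin t_i\sin t_j
\end{equation}
now gives Eq.~\eqref{Zres}.

\subsection{Extraction of the $k$-Point Function}
\label{sec43}

Differentiating Eq.~\eqref{Zdef} shows that $C_k$ is the Taylor coefficient
of $t_1\cdots t_k$ in $Z(t)$. We may thus drop every term that contains some
$t_i^2$. This turns Eq.~\eqref{Zres} into
\begin{equation}
\det\bigl[\delta_{ij}+t_i\kappa_{ij}\bigr]\prod_{i<j}
\left(1-\frac{t_it_j}{\sin^2(p_i-p_j)}\right).
\end{equation}
In a term proportional to $t_1\cdots t_k$, the product supplies a set $M$ of
disjoint pairs. The determinant supplies the remaining $t_i$, with the
corresponding principal minor of $[\kappa_{ij}]$ as coefficient. This is
Eq.~\eqref{Ck}.

\subsection{Calculation of the Distribution and its Moments}
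\label{sec44}

In the frame $x=(a+ib)/\sqrt2$, $y=(a-ib)/\sqrt2$, we have
$\xi(p)=(xe^{-ip}+ye^{ip})/\sqrt2$. This curve has winding number $+1$ if
$\abs{x}<\abs{y}$ and $-1$ if $\abs{x}>\abs{y}$. Equality has probability
zero, so $W$ is defined almost surely. Put $f=s$ in the first case and $f=1$
in the second. Then $s^m=\prod_nf(\xi_n)$, and averaging the rows in
Eq.~\eqref{rule} gives
\begin{equation}
\av{s^m}=\det\bigl[\E[f\varphi_n^*\varphi_l]\bigr]
=\prod_{n=1}^N\E\bigl[f\abs{\varphi_n}^2\bigr].
\end{equation}
The off-diagonal entries vanish because $f$ does not depend on the phase of
$x$.

Under the weight $\abs{\varphi_n}^2$, the variables $\abs{x}^2$ and
$\abs{y}^2$ are independent Gamma variables with shapes $n$ and $N+1-n$. View
them as the $n$-th and the $(N+1-n)$-th arrival times of two independent
Poisson processes of unit rate. Then $\abs{x}<\abs{y}$ exactly when the first
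process accounts for at least $n$ of the first $N$ arrivals. The number $B$
of these arrivals is binomial with parameters $N$ and $1/2$. Hence
$\E[f\abs{\varphi_n}^2]=u_ns+v_n$ with $u_n=\Pr(B\ge n)$, which proves
Eq.~\eqref{gen}.

The symmetry $u_{N+1-n}=v_n$ gives $\av{W}=0$. If $B'$ is an independent copy
of $B$, then $B+N-B'$ is binomial with parameters $2N$ and $1/2$, and
\begin{equation}
\sigma^2=4\sum_{n=1}^Nu_nv_n=4\sum_{n=1}^N\Pr(B'<n\le B)
=4^{1-N}\sum_{j>N}(j-N)\binom{2N}{j}.
\end{equation}
The last sum telescopes, because
$(j-N)\binom{2N}{j}=N\binom{2N-1}{j-1}-N\binom{2N-1}{j}$. We obtain
$\sigma^2=2N\,4^{-N}\binom{2N}{N}$, and Eq.~\eqref{mom} follows with
Stirling's formula.

Eq.~\eqref{llt} follows by the usual Fourier argument. By the same symmetry,
for $\abs{\theta}\le\pi/2$,
\begin{equation}
\chi(\theta)=\av{e^{i\theta W}}=\prod_{n=1}^N\bigl(1-4u_nv_n\sin^2\theta\bigr)^{1/2}
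\le e^{-2\sigma^2\theta^2/\pi^2}.
\end{equation}
Since $4u_nv_n\le1$ and $\sigma\to\infty$, we have
$\chi(\tau/\sigma)\to e^{-\tau^2/2}$ for fixed $\tau$. For $W$ with the
parity of $N$, Fourier inversion reads
\begin{equation}
\sigma P(W)=\frac1\pi\int_{-\pi\sigma/2}^{\pi\sigma/2}d\tau\,
e^{-i\tau W/\sigma}\chi(\tau/\sigma),
\end{equation}
and dominated convergence gives Eq.~\eqref{llt}, uniformly in $W$.

\subsection{Relation to the Incomplete Beta Functions}
\label{sec45}

In \cite{BHWGG} the results are expressed through the functions
\begin{equation}
u_n(N,q^2)=\frac{2\,N!}{(n-1)!\,(N-n)!}\int_0^{\abs{q}}d\rho\,
\frac{\rho^{2n-1}}{(1+\rho^2)^{N+1}} .
\end{equation}
This is the distribution function of $\abs{x/y}$ for the two Gamma variables
above, so our $u_n$ is $u_n(N,1)$.

For completeness we also recover the ``connected averages'' from which $C_k$
is assembled there. Take the frame $(x,y)=(b,a)$, so that $z=x/y$. Let
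$k\le N$, and let $q_1,\ldots,q_k$ be real and non-zero. In the step before
Eq.~\eqref{rule}, keep all $N!$ terms and average row by row. The rows $n>k$
become unit vectors, which leaves
\begin{equation}\label{conn}
\av{\prod_{n=1}^k\frac{1}{q_n+z_n}}=\frac{1}{N!}\sum_{\omega\in\mathbb{S}_N}
\det\bigl[\ell_{\omega(n)\omega(m)}(q_n)\bigr]_{n,m=1,\ldots,k},
\qquad
\ell_{jl}(q)=\E\left[\abs{\varphi_j}^2\frac{z^{l-j}}{q+z}\right].
\end{equation}
Here we used that $\varphi_l/\varphi_j$ is $z^{l-j}$ times a ratio of
normalization constants, and that these ratios cancel in the determinant.
Expand $1/(q+z)$ in a geometric series, separately for $\abs{z}<\abs{q}$ and
$\abs{z}>\abs{q}$. At most one term survives the average over the phase of
$z$, and
\begin{equation}
\ell_{jl}(q)=(-1)^{j-l}q^{l-j-1}
\begin{cases}u_j(N,q^2),&j\ge l,\\ u_j(N,q^2)-1,&j<l.\end{cases}
\end{equation}
With these entries, Eq.~\eqref{conn} is the determinant formula in Sec.~3.1
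of \cite{BHWGG}, its Beta function prefactors having been divided into the
rows.

\section{Conclusions}
\label{sec5}

We derived the exact winding number statistics of the chiral unitary
two-matrix field directly from the Gaussian matrices. The distribution and
the correlation functions both come from the averaging rule \eqref{rule},
each through an average over a phase. For the distribution, this average
makes a matrix diagonal. For the correlation functions, it makes a matrix
block triangular, because the functions \eqref{A} carry the required poles
and are orthogonal to all forms of degree $N-1$. The universality conjecture
of \cite{BHWGG} concerns other ensembles and is not addressed here; for
results in that direction see \cite{HKGG2,THGGK}.

\begin{thebibliography}{99}

\bibitem{AZ} A.~Altland and M.~R.~Zirnbauer, Nonstandard symmetry classes in
mesoscopic normal-superconducting hybrid structures, Phys. Rev. B \textbf{55}
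(1997) 1142.

\bibitem{PSB} E.~Prodan and H.~Schulz-Baldes, \emph{Bulk and Boundary
Invariants for Complex Topological Insulators}, Springer, 2016.

\bibitem{BHWGG} P.~Braun, N.~Hahn, D.~Waltner, O.~Gat and T.~Guhr, Winding
number statistics of a parametric chiral unitary random matrix ensemble,
J. Phys. A \textbf{55} (2022) 224011, arXiv:2112.14575.

\bibitem{Kri} M.~Krishnapur, From random matrices to random analytic
functions, Ann. Probab. \textbf{37} (2009) 314, arXiv:0711.1378.

\bibitem{HKGG1} N.~Hahn, M.~Kieburg, O.~Gat and T.~Guhr, Winding number
statistics for chiral random matrices: Averaging ratios of determinants with
parametric dependence, J. Math. Phys. \textbf{64} (2023) 021901,
arXiv:2207.08612.

\bibitem{HKGG2} N.~Hahn, M.~Kieburg, O.~Gat and T.~Guhr, Winding number
statistics for chiral random matrices: Universal correlations and statistical
moments in the unitary case, J. Math. Phys. \textbf{66} (2025) 101902,
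arXiv:2410.22808.

\bibitem{KG} M.~Kieburg and T.~Guhr, Derivation of determinantal structures
for random matrix ensembles in a new way, J. Phys. A \textbf{43} (2010)
075201, arXiv:0912.0654.

\bibitem{BOS} A.~Borodin, G.~Olshanski and E.~Strahov, Giambelli compatible
point processes, Adv. Appl. Math. \textbf{37} (2006) 209,
arXiv:math-ph/0505021.

\bibitem{BF} E.~L.~Basor and P.~J.~Forrester, Formulas for the evaluation of
Toeplitz determinants with rational generating functions, Math. Nachr.
\textbf{170} (1994) 5.

\bibitem{YK} M.~Yahiaoui and M.~Kieburg, Average winding number for
determinantal curves associated with 2-matrix models in the class AIII,
arXiv:2511.06669.

\bibitem{THGGK} P.~Toschka, L.~Haas, T.~Guhr, O.~Gat and M.~Kieburg, Winding
number statistics of a parametric chiral symplectic random matrix ensemble,
arXiv:2609.29088.

\bibitem{ARRS} K.~Adhikari, N.~K.~Reddy, T.~R.~Reddy and K.~Saha,
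Determinantal point processes in the plane from products of random matrices,
Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{52} (2016) 16,
arXiv:1308.6817.

\bibitem{Kos} E.~Kostlan, On the spectra of Gaussian matrices, Linear Algebra
Appl. \textbf{162--164} (1992) 385.

\bibitem{HKPV} J.~B.~Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag,
Determinantal processes and independence, Probab. Surv. \textbf{3} (2006)
206.

\bibitem{AliZ} K.~Alishahi and M.~Zamani, The spherical ensemble and uniform
distribution of points on the sphere, Electron. J. Probab. \textbf{20} (2015)
no.~23, arXiv:1407.5832.

\end{thebibliography}

\end{document}
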